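\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\dd{\,\mathrm{d}}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\rad}{r}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

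\title{The sharp threshold for weak reverse H\"older inequalities on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small $\eta$ has to be for the condition $w(F)\le\eta w(\sigma B)$, imposed on subsets $F$ of small relative measure in a ball $B$, to imply a weak reverse H\"older inequality. For $\sigma=2$ and a measure with doubling constant $C_d$, it suffices that $\eta<C_d^{-1}$, and this is optimal for every $C_d\ge2$. On $\R^n$ with any doubling measure, the implication holds if and only if $\eta<\sigma^{-n}$. On an arbitrary space we identify the threshold, for all but countably many $\sigma$, as a quantity that depends only on the metric. For the remaining $\sigma$ it can depend on the measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric measure space whose measure is doubling with constant $C_d$. Let $\Omega\subset X$ be open, and fix $\sigma>1$. A weight $w$ on $\Omega$ satisfies a weak reverse H\"older inequality if, for some $p>1$ and $C>0$,
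\begin{equation}\label{wrh}
\left(\dashint_B w^p\dd\mu\right)^{1/p}\le C\dashint_{\sigma B}w\dd\mu
\end{equation}
whenever $\sigma B\Subset\Omega$. Such inequalities are a basic tool in regularity theory; see \cite{GM}. This article compares \eqref{wrh} with the requirement that, for one fixed pair $\eta,\varepsilon>0$,
\begin{equation}\label{cond}
\mu(F)\le\varepsilon\mu(B)\quad\implies\quad\int_Fw\dd\mu\le\eta\int_{\sigma B}w\dd\mu
\end{equation}
for all such balls and all measurable $F\subset B$. By H\"older's inequality, \eqref{wrh} gives \eqref{cond} for any $\eta$ and a suitable $\varepsilon$. The converse requires $\eta$ to be small, and we ask how small.

Spadaro \cite{Sp} characterized \eqref{wrh} on $\R^n$ by the validity of \eqref{cond} for every $\eta$. The main theorem of Kinnunen, Kurki, and Mudarra \cite[Theorem 3.1]{KKM} extends this to metric measure spaces and shows that, for $\sigma=2$, a single $\eta<C_d^{-5}$ is enough. For general $\sigma$ their bound is $C_d^{-\lfloor\log_2(5\sigma^2)\rfloor-1}$ \cite[Theorem 4.4]{KKM}. In the other direction, an example of Sawyer \cite{Sa}, see \cite[Example 4.2]{KKM}, rules out $\eta=2^{1-n}$ for cubes in $\R^n$. For the Lebesgue measure and $\sigma=2$, these results place the threshold between $2^{-5n}$ and $2^{1-n}$. Myyryl\"ainen \cite{My} meets the same gap for the weak Gurov--Reshetnyak class. His John--Nirenberg lemma gives \eqref{wrh} when the parameter of that class is below $(2eC_d)^{-1}(5\sigma)^{-\log_2C_d}$. Other characterizations of \eqref{wrh} are due to Anderson, Hyt\"onen, and Tapiola \cite{AHT} and, recently, to Prats \cite{Pr}, who extends a criterion of Bennewitz and Lewis \cite{BL} to doubling measures on closed subsets of $\R^n$.

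We associate with $(X,d)$ a nonincreasing function $\theta\colon(1,\infty)\to(0,1]$, which records the best reverse doubling constant that a measure on $X$ can keep over many scales. The main theorem (Theorem \ref{thm:char}) states that \eqref{cond} implies \eqref{wrh} whenever $\eta<\theta(\sigma)$. Since
\[
\theta(\sigma)\ge\sigma^{-\dim_AX}\ge C_d^{-\log_2\sigma},
\]
where $\dim_A$ is the Assouad dimension, the bound $C_d^{-5}$ improves to $C_d^{-1}$. Conversely, Theorem \ref{thm:sharp} provides a counterexample, on every space and for every doubling measure, as soon as $\eta<1$ exceeds the left limit $\theta(\sigma-)$. Thus $\theta(\sigma)$ is the exact threshold for all but countably many $\sigma$. The exception cannot be removed, because at a jump of $\theta$ two doubling measures on the same space may have different thresholds (Example \ref{ex:jump}).

On $\R^n$, and on any space carrying a measure that gives mass $r^s$ to all balls of radius $r$, we also settle the endpoint. There \eqref{cond} implies \eqref{wrh} if and only if $\eta<\sigma^{-s}$, whatever the doubling measure $\mu$. It follows that even the strict inequality in $\eta<C_d^{-1}$ is necessary. We do not decide the single value $\eta=\theta(\sigma)$ on a general space.

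Section \ref{sec:char} proves sufficiency by reducing \eqref{cond} to a criterion of Bennewitz--Lewis type. The counterexamples in Section \ref{sec:sharp} rest on a metric version of the Riesz product. Products of this kind are a classical source of doubling measures that are singular or not in $A_\infty$; compare \cite{Ka,FM,KW}.

\section{Preliminaries}

Throughout, $(X,d)$ is complete and $\mu$ is a Borel regular measure with $0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls, where $C_d>1$. Balls are open and come with a center and a radius $\rad(B)$, and $uB$ is the concentric ball of radius $u\rad(B)$. The notation $E\Subset\Omega$ means that $\overline E$ is a compact subset of $\Omega$. A weight is a nonnegative locally integrable function, and we write $w(E)=\int_Ew\dd\mu$ and $w_E=w(E)/\mu(E)$. We set
\[
Q=\log_2C_d,\qquad\Lambda=\sigma+2.
\]

We use the following standard facts; see \cite{BB}. Closed balls are compact, the Lebesgue differentiation theorem holds, and the noncentered maximal operator $M$ is of weak type $(1,1)$ with a constant $C(C_d)$. If two balls $B$ and $B'$ intersect, then
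\begin{equation}\label{lower}
\mu(B')\ge C_d^{-3}\min\left\{1,\frac{\rad(B')}{\rad(B)}\right\}^Q\mu(B).
\end{equation}
Consequently, for $r\le R$, an $r$-separated subset of a ball of radius $R$ has at most $C(R/r)^Q$ points. The Assouad dimension $\dim_AX$ is the infimum of the exponents that can replace $Q$ in the last statement, so that $\dim_AX\le Q$.

\begin{lemma}\label{whitney}
Let $U\ne X$ be a bounded open set, and put $r_x=\dist(x,X\setminus U)/(2\Lambda)$. Then $U$ is covered by countably many balls $B_i=B(x_i,r_{x_i})$, $x_i\in U$, such that $\sum_i\chi_{\Lambda B_i}\le N\chi_U$ with $N=N(\sigma,C_d)$.
\end{lemma}
\begin{proof}
Apply the $5r$-covering lemma to the balls $B(x,r_x/5)$. If $z\in\Lambda B_i$, then $r_z/2\le r_{x_i}\le2r_z$. The centers of all such balls therefore form an $r_z/10$-separated subset of $B(z,2\Lambda r_z)$.
\end{proof}

Let $WRH(\Omega)$ be the class of weights that satisfy \eqref{wrh} for some $p>1$, and let $\A_{\eta,\varepsilon}(\Omega)$ be the class of weights that satisfy \eqref{cond}. The latter is closed under positive multiples and locally integrable countable sums, and it contains the constants if $\varepsilon\le\eta$.

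\begin{dfn}
A \emph{test ball} for a ball $B_0$ is a ball with center in $2B_0$ and radius at most $\rad(B_0)$. A number $\eta\in(0,1]$ is \emph{$\sigma$-attainable} if there is $c>0$ with the following property. For every $\delta>0$ there exist a ball $B_0$ and a Borel probability measure $\nu$ on $X$ such that $\nu(B_0)\ge c$ and
\begin{equation}\label{rd}
\nu(B)\le\eta\,\nu(\sigma B)+\delta\qquad\text{for every test ball $B$ for $B_0$.}
\end{equation}
The infimum of the $\sigma$-attainable numbers is denoted by $\theta(\sigma)$.
\end{dfn}

The number $1$ is always attainable. The function $\theta$ is nonincreasing and does not involve $\mu$. Every test ball satisfies $\sigma B\subset\Lambda B_0$, and iteration of \eqref{rd} gives
\begin{equation}\label{iter}
\nu(\sigma^{-k}B)\le\eta^k\nu(B)+k\delta,\qquad k=1,2,\dots.
\end{equation}
We call a Borel measure $\mathcal H$ \emph{$s$-uniform}, where $s>0$, if $\mathcal H(B(x,r))=r^s$ for all $x\in X$ and $r>0$.

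\begin{lemma}\label{theta}
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item We have $\theta(\sigma)\ge\sigma^{-\dim_AX}$. In particular, $\theta(2)\ge C_d^{-1}$.
\item If $X$ carries an $s$-uniform measure, then $\theta(\sigma)=\sigma^{-s}$.
\item If $\eta<1$ is $\sigma$-attainable and $x_*\in X$, then, after decreasing $c$, the balls $B_0$ can be chosen so that $x_*\notin4B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\eta$ be attainable and $s>\dim_AX$. Cover $B_0$ by at most $C\sigma^{ks}$ balls of radius $\sigma^{-k}\rad(B_0)$ centered in $B_0$. By \eqref{iter}, $c\le C\sigma^{ks}(\eta^k+k\delta)$. Letting first $\delta\to0$ and then $k\to\infty$, we find that $\eta\ge\sigma^{-s}$.

(ii) An $s$-uniform measure is doubling with constant $2^s$, so $\dim_AX\le s$. For any ball $B_0$, its normalized restriction to $\Lambda B_0$ satisfies \eqref{rd} with $\eta=\sigma^{-s}$ and $\delta=0$, and gives mass $\Lambda^{-s}$ to $B_0$.

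(iii) Fix $k\ge1$ with $\eta^k\le c/4$, assume $\delta\le c/(4k)$, and let $r=\sigma^{-k}\rad(B_0)$. The ball $B(x_*,r)$ either misses $B_0$ or, by \eqref{iter}, has $\nu$-measure at most $c/2$. Cover $B_0\setminus B(x_*,r)$ by at most $N'=N'(k,\sigma,C_d)$ balls of radius $r/4$ centered in this set. One of them, say $B'$, has $\nu(B')\ge c/(2N')$. Moreover, $x_*\notin4B'$, and test balls for $B'$ are test balls for $B_0$.
\end{proof}

\begin{example}\label{ex:tree}
On $\{0,1,2\}^{\mathbb N}$ let $d_0(x,y)=2^{-k(x,y)}$, where $k(x,y)$ is the number of common initial letters. The Assouad dimension is $\log_23$. Let $n=\lfloor\log_2\sigma\rfloor$. A cylinder of length $k\ge n$ is a ball of radius slightly above $2^{-k}$, and the $\sigma$-dilate of this ball is the ancestor of length $k-n$. Summing \eqref{rd} over the $3^n$ descendants of the cylinder $B_0$ gives $(1-3^n\eta)\nu(B_0)\le3^n\delta$. Hence $\theta(\sigma)\ge3^{-n}$, and the uniform product measure shows that $\theta(\sigma)=3^{-\lfloor\log_2\sigma\rfloor}$. Thus $\theta$ may have jumps, and the inequality in Lemma \ref{theta}(i) may be strict.
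\end{example}

\section{Characterizations below the threshold}\label{sec:char}

\begin{theorem}\label{thm:char}
Let $w$ be a weight on an open set $\Omega\subset X$, and let $\sigma>1$. The following assertions are equivalent. In each of them $B$ ranges over the balls with $\sigma B\Subset\Omega$.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item\label{a} For every $\eta>0$ there is $\varepsilon>0$ such that $w\in\A_{\eta,\varepsilon}(\Omega)$.
\item\label{b} $w\in\A_{\eta,\varepsilon}(\Omega)$ for some $0<\eta<\theta(\sigma)$ and $\varepsilon>0$.
\item\label{c} $w\in WRH(\Omega)$.
\item\label{d} There are $C,\alpha>0$ such that $w(F)\le C(\mu(F)/\mu(B))^\alpha w(\sigma B)$ for all measurable $F\subset B$.
\item\label{e} There are $\alpha>0$ and $0<\beta<\theta(\sigma)$ such that $w(B\cap\{w\ge\alpha w_{\sigma B}\})\le\beta w(\sigma B)$.
\item\label{f} There are $\alpha>0$ and $0<\beta<\theta(\sigma)$ such that $\int_B(w-\alpha w_{\sigma B})_+\dd\mu\le\beta w(\sigma B)$.
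\end{enumerate}
In particular, any $\eta,\beta<\sigma^{-\dim_AX}$ are allowed, and for $\sigma=2$ any $\eta,\beta<C_d^{-1}$.
\end{theorem}

The remaining conditions in \cite[Theorem 3.1]{KKM} carry no smallness restriction and can be appended to the list. Assertion \ref{f} with $\alpha=1$ is the weak Gurov--Reshetnyak condition of \cite{My}. The new implication is \ref{b} $\implies$ \ref{d}, which we prove first.

The next lemma is a variant, for metric spaces, of the criterion in \cite[Lemma 3.1]{BL} and \cite{Pr}. Our proof iterates superlevel sets of the maximal function, a device familiar from the study of Tauberian conditions; see for instance \cite{HLP}.

\begin{lemma}\label{halo}
There is $\zeta=\zeta(\sigma,C_d)>0$ with the following property. Suppose that, for some $\varepsilon_1,C_1>0$,
\begin{equation}\label{bl}
w(E\cap B)\le\zeta w(E)+C_1w(\Lambda B\setminus E)
\end{equation}
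whenever $\Lambda B\Subset\Omega$, $E\subset\Lambda B$, and $\mu(E)\le\varepsilon_1\mu(B)$. Then \ref{d} holds with constants that depend only on $\varepsilon_1$, $C_1$, $\sigma$, and $C_d$.
\end{lemma}
\begin{proof}
Let $\zeta=1/(2N)$, with $N$ from Lemma \ref{whitney}. Fix $0<\kappa<1$ so that $\kappa\mu(4\Lambda B')\le\varepsilon_1\mu(B')$ for all balls $B'$. Let $\sigma B\Subset\Omega$, $F\subset B$, and $t=\mu(F)/\mu(B)>0$. Define
\[
F_0=F,\qquad F_{j+1}=\{M\chi_{F_j}>\kappa\}.
\]
The set $F_{j+1}$ is the union of the balls $B'$ with $\mu(F_j\cap B')>\kappa\mu(B')$. It contains almost every point of $F_j$, and $\mu(F_{j+1})\le A\mu(F_j)$ with $A=A(\kappa,C_d)\ge2$. Let $c_0<C_d^{-3}$ be a constant chosen below, and let $m$ be the largest integer with $A^mt\le c_0$. We may assume that $m\ge1$, since \ref{d} is trivial for $t>c_0/A$.

We claim that $F_j\subset\sigma B$ for $j\le m$. Suppose that this holds for some $j<m$. Each ball $B'$ that makes up $F_{j+1}$ meets $F_j$ and satisfies $\mu(B')\le\mu(F_{j+1})\le c_02^{j+1-m}\mu(B)$. By \eqref{lower},
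\[
\rad(B')\le\bigl(C_d^3c_02^{j+1-m}\bigr)^{1/Q}\sigma\rad(B),
\]
and $F_{j+1}$ lies within twice this distance of $F_j$. If $c_0=c_0(\sigma,C_d)$ is small, these doubled distances sum over $j<m$ to less than $(\sigma-1)\rad(B)$. The claim follows by induction.

For $j<m$ we have $\mu(F_{j+1})<\mu(B)$, so Lemma \ref{whitney} applies to $U=F_{j+1}$. Each ball $4\Lambda B_i$ meets $X\setminus F_{j+1}$, and hence
\[
\mu(F_j\cap\Lambda B_i)\le\kappa\mu(4\Lambda B_i)\le\varepsilon_1\mu(B_i).
\]
We use \eqref{bl} with $E=F_j\cap\Lambda B_i$ and sum over $i$ to get
\[
w(F_j)\le\tfrac12w(F_j)+NC_1w(F_{j+1}\setminus F_j).
\]
Since $w(\sigma B)<\infty$, this gives $w(F_{j+1})\ge A^\alpha w(F_j)$, where $A^\alpha=1+1/(2NC_1)$. Therefore $w(F)\le A^{-m\alpha}w(\sigma B)\le(At/c_0)^\alpha w(\sigma B)$.
\end{proof}

\begin{propo}
\ref{b} $\implies$ \ref{d}
\end{propo}
\begin{proof}
We verify \eqref{bl}. As $\eta$ is not attainable, there is $\delta>0$ such that every ball $B_0$ and probability measure $\nu$ satisfying \eqref{rd} have $\nu(B_0)<\zeta$. Choose $k\ge1$ with $\eta^k\le\delta/2$, and put $C_1=2k/\delta$. Call a test ball for $B_0$ large if its radius is at least $\sigma^{-k}\rad(B_0)$. By \eqref{lower} there is $\varepsilon_1>0$, independent of $B_0$, such that $\varepsilon_1\mu(B_0)\le\varepsilon\mu(B)$ for all large test balls $B$.

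Let $\Lambda B_0\Subset\Omega$, $E\subset\Lambda B_0$, and $\mu(E)\le\varepsilon_1\mu(B_0)$. We may assume that $w(E)>C_1w(\Lambda B_0\setminus E)$, since otherwise \eqref{bl} is clear. Define $\nu(S)=w(S\cap E)/w(E)$. For a large test ball $B$, condition \eqref{cond} with $F=B\cap E$ gives
\[
\nu(B)\le\eta\,\frac{w(\sigma B\cap E)+w(\Lambda B_0\setminus E)}{w(E)}\le\eta\,\nu(\sigma B)+\frac1{C_1}.
\]
Any other test ball lies in a concentric ball of radius $\sigma^{-k}\rad(B_0)$. By $k$ applications of the last estimate, its $\nu$-measure is at most $\eta^k+k/C_1\le\delta$. Thus \eqref{rd} holds, and so $w(E\cap B_0)<\zeta w(E)$.
\end{proof}

The other implications are routine, and we include them for completeness.

\begin{propo}
\ref{d} $\implies$ \ref{c} $\implies$ \ref{a} $\implies$ \ref{b} $\implies$ \ref{e} $\implies$ \ref{f} $\implies$ \ref{b}
\end{propo}
\begin{proof}
In \ref{d} we may take $\alpha<1$. For $F=B\cap\{w>t\}$ we have $t\mu(F)\le w(F)$, so that $\mu(F)\le(Cw_{\sigma B}/t)^{1/(1-\alpha)}\mu(B)$. Integration in $t$ gives \eqref{wrh} for $p<1/(1-\alpha)$. H\"older's inequality leads from \ref{c} to \ref{a}, and \ref{a} implies \ref{b} because $\theta(\sigma)>0$.

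If $w(\sigma B)>0$, the set in \ref{e} has measure at most $\mu(\sigma B)/\alpha$. Thus \ref{b} gives \ref{e} with $\beta=\eta$ and a large $\alpha$, and \ref{e} gives \ref{f} with the same constants. Finally, \ref{f} yields $w(F)\le(\beta+\alpha\varepsilon)w(\sigma B)$ when $F\subset B$ and $\mu(F)\le\varepsilon\mu(B)$. This is \ref{b} for small $\varepsilon$.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $\mu$ be any doubling measure on $X$, and let $\sigma>1$. In each of the following cases there exist $\varepsilon>0$ and a weight $w\in\A_{\eta,\varepsilon}(X)\setminus WRH(X)$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\theta(\sigma-)<\eta<1$.
\item $X$ carries an $s$-uniform measure, and $\eta=\theta(\sigma)=\sigma^{-s}$.
\end{enumerate}
\end{theorem}

By the last proof, these weights also satisfy the inequalities in \ref{e} and \ref{f} with $\beta=\eta$.

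\begin{example}
Part (ii) applies to $\R^n$ with any norm, where $s=n$, and to Carnot groups, where $s$ is the homogeneous dimension. It also applies to $\R$ with the metric $|x-y|^{1/s}$, $s\ge1$. In that space the Lebesgue measure has doubling constant $2^s$, so for $\sigma=2$ the implication fails at $\eta=C_d^{-1}$. This covers every $C_d\ge2$, and no space with more than one point has a smaller doubling constant \cite{ST}.
\end{example}

The proof relies on three lemmas. The first turns a reverse doubling measure into a weight. For a finite Borel measure $\omega$ and $t,\rho>0$, define
\[
T_t\omega(x)=\int_{B(x,t)}\frac{\dd\omega(y)}{\mu(B(y,t))},\qquad
S_\rho\omega=\sum_{j=0}^\infty a_jT_{2^j\rho}\omega,\qquad a_j=\frac14\Bigl(\frac34\Bigr)^j.
\]
By Fubini's theorem, both functions have integral $\omega(X)$, and
\begin{equation}\label{move}
\omega(B(x,r-t))\le(T_t\omega)(B(x,r))\le\omega(B(x,r+t)).
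\end{equation}
If $d(x,x')\le(2^l-1)t$, then $T_t\omega(x)\le C_d^lT_{2^lt}\omega(x')$. Hence
\begin{equation}\label{harnack}
S_\rho\omega(x)\le(2C_d)^lS_\rho\omega(x')\qquad\text{whenever }d(x,x')\le(2^l-1)\rho.
\end{equation}

\begin{lemma}\label{smooth}
Let $0<\eta_0\le\eta\le1$ and $L\ge\max\{1,3/(\sigma-1)\}$. Suppose that
\begin{equation}\label{robust}
(1-Lt)\,\omega((1+t)B)\le\eta\,\omega((\sigma-t)B)+K_0\mu(B)
\end{equation}
for all $0<t\le1/L$ and all balls $B$ with $\rad(B)\ge\rho$. Then $1+K^{-1}S_\rho\omega\in\A_{\eta,\varepsilon}(X)$, where $K=2K_0/\eta_0$ and $\varepsilon\in(0,\eta_0/2]$ depends only on $\eta_0$, $L$, $\sigma$, and $C_d$.
\end{lemma}
\begin{proof}
Put $\tau=\eta_0/(8L)$. Given a ball $B$, let $t_j=2^j\rho/\rad(B)$, and let $J\ge0$ be the least index with $t_J>\tau$. Write $S_\rho\omega=v_1+v_2$, where $v_1$ consists of the terms with $j<J$. Since $v_2$ is a multiple of $S_{2^J\rho}\omega$, \eqref{harnack} gives $\sup_Bv_2\le C(\tau,C_d)\inf_Bv_2$. If $\varepsilon$ is small, $F\subset B$, and $\mu(F)\le\varepsilon\mu(B)$, it follows that
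\begin{equation}\label{coarse}
K\mu(F)+v_2(F)\le\frac\eta2\bigl(K\mu(\sigma B)+v_2(\sigma B)\bigr).
\end{equation}
This finishes the case $J=0$. Otherwise $\rad(B)\ge\rho$ and $t_J\le2\tau$. For $j<J$, \eqref{move} and \eqref{robust} give
\[
(T_{2^j\rho}\omega)(B)\le\eta\,(T_{2^j\rho}\omega)(\sigma B)+K_0\mu(B)+Lt_j\,\omega((1+\tau)B).
\]
Now $\sum_{j<J}a_jt_j\le a_Jt_J\sum_{i\ge1}(2/3)^i\le4\tau a_J$. Moreover, $1+\tau\le\sigma-t_J$, so \eqref{move} shows that $a_J\omega((1+\tau)B)\le v_2(\sigma B)$. Summing over $j<J$, we obtain
\[
v_1(B)\le\eta v_1(\sigma B)+\frac\eta2K\mu(B)+\frac\eta2v_2(\sigma B).
\]
Adding \eqref{coarse} completes the proof.
\end{proof}

The second lemma makes a reverse doubling measure concentrate, while hardly changing its behavior on any single scale. When working with a ball $B_0=B(x_0,R)$, we multiply $d$ and $\mu$ by constants so that $R=\mu(B_0)=1$. This affects neither $C_d$, nor averages, nor the classes of weights.

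\begin{lemma}\label{riesz}
Let $1<\sigma_1\le\sigma$, $0<\eta_1<1$, $c>0$, and $0<\xi\le1/4$. There exist $K_0\ge1$ and positive sequences $(\rho_m)$, $(\delta_m)$, determined by these parameters and $C_d$, with the following property. Let $\nu$ be a probability measure with $\nu(B_0)\ge c$ that satisfies \eqref{rd} with $\eta_1$, $\sigma_1$, and some $\delta\le\delta_m$. Then there is a measure $\omega$ on $2B_0$, of mass at most $1$, such that the following hold.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item For every ball $B$, either $\omega(\Lambda B)\le K_0\mu(B)$, or $(\Lambda+1)B$ is a test ball for $B_0$ and there is $0<\gamma\le2^m$ with
\[
e^{-2\xi}\gamma\,\nu((u-\xi)B)\le\omega(uB)\le e^{2\xi}\gamma\,\nu((u+\xi)B),\qquad\tfrac12\le u\le\Lambda.
\]
\item For every $p>1$ we have $\|S_{\rho_m}\omega\|_{L^p(2B_0)}\ge m/C$, with $C$ independent of $m$, $B_0$, and $\nu$.
\end{enumerate}
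\end{lemma}
\begin{proof}
Choose $l$ with $\eta_1^l\le1/4$, and set
\[
b=2\sigma_1^l,\qquad\lambda=\frac{\xi^2}{16b(\Lambda+1)},\qquad r_k=\lambda^k.
\]
Starting from $g_0=1$, we construct $g_k=(1\pm\frac\xi4\psi_k)g_{k-1}$ and $\nu_k=g_k\nu$ for $1\le k\le m$. The function $\psi_k$ will be $4/r_k$-Lipschitz with $|\psi_k|\le1$. It will vanish outside finitely many disjoint balls of radius $2br_k$ contained in $\frac74B_0$, and have $\nu_{k-1}$-integral zero over each of them.

These properties have three consequences. First, $\nu_k$ is a probability measure and $g_k\le2^k$. Second, $\log g_k$ is $1/r_k$-Lipschitz, because $\sum_{i\le k}2\xi/r_i\le1/r_k$. Third, step $k$ only redistributes mass inside sets of diameter at most $4br_k$. Hence, for $j<k$ and any ball $B(x,r)$,
\begin{equation}\label{transport}
\nu_k(B(x,r))\le\nu_j(B(x,r+8br_{j+1})),\qquad\nu_j(B(x,r))\le\nu_k(B(x,r+8br_{j+1})).
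\end{equation}
In particular, $\nu_k(\frac32B_0)\ge c$.

\emph{Construction of $\psi_k$.} Let $\{x_i\}$ be a maximal $r_k$-separated subset of $\frac32B_0$, and let $B_i=B(x_i,r_k)$. The indices can be split into $N_1=N_1(b,C_d)$ classes in each of which the balls $2bB_i$ are disjoint. Choose a class $I$ with $\sum_{i\in I}\nu_{k-1}(B_i)\ge c/N_1$. With $\varphi(t)=\min\{1,(2-t)_+\}$, put
\[
\phi_i=\varphi\Bigl(\frac{d(\cdot,x_i)}{r_k}\Bigr),\qquad
\Phi_i=\varphi\Bigl(\frac{d(\cdot,x_i)}{br_k}\Bigr),\qquad
\beta_i=\frac{\int\phi_i\dd\nu_{k-1}}{\int\Phi_i\dd\nu_{k-1}}\in[0,1],
\]
where $0/0=0$. Then $\psi_k=\sum_{i\in I}(\phi_i-\beta_i\Phi_i)$ has the required properties, and $\psi_k=1-\beta_i$ on $B_i$ for $i\in I$.

By \eqref{iter}, $\nu(2B_i)\le\frac14\nu(bB_i)+l\delta$. As $g_{k-1}$ varies by a factor of at most $2$ on $bB_i$, we get
\[
\int\phi_i\dd\nu_{k-1}\le\frac12\int\Phi_i\dd\nu_{k-1}+2^ml\delta.
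\]
Thus $\beta_i>2/3$ forces $\nu_{k-1}(B_i)\le2^{m+2}l\delta$. There are at most $C\lambda^{-mQ}$ indices, so if $\delta_m$ is small, the balls with $\beta_i>2/3$ have total $\nu_{k-1}$-measure at most $c/(2N_1)$. It follows that
\begin{equation}\label{variance}
\int\psi_k^2\dd\nu_{k-1}\ge\frac c{18N_1}.
\end{equation}

\emph{Choice of signs.} Let $c_1=(\xi/4)^2c/(72N_1)$ and
\[
\mathcal E(g)=\int g\log g\dd\nu-c_1m\dashint_{2B_0}g\dd\mu.
\]
For $|t|<1$ we have $(1+t)\log(1+t)+(1-t)\log(1-t)\ge t^2$. Together with \eqref{variance}, this shows that the mean of $\mathcal E((1\pm\frac\xi4\psi_k)g_{k-1})$ over the two signs is at least $\mathcal E(g_{k-1})+2c_1$. We take the sign that gives the larger value. Since $\mathcal E(1)=-c_1m$,
\begin{equation}\label{entropy}
\int\log g_m\dd\nu_m\ge c_1m(1+G),\qquad G=\dashint_{2B_0}g_m\dd\mu.
\end{equation}
Finally, let $f=\min\{1,4(2-d(\cdot,x_0))_+\}$ and $\omega=f^Q\nu_m$.

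\emph{Proof of} (i). Let $B=B(x,r)$, and let $j\ge0$ be the least integer such that $8br_{j+1}\le\xi r$ or $j=m$. By \eqref{transport},
\[
\nu_j((u-\xi)B)\le\nu_m(uB)\le\nu_j((u+\xi)B).
\]
If $j=0$, put $\gamma'=1$. Otherwise $\xi r<8br_j$, and we put $\gamma'=g_{j-1}(x)$. On $(\Lambda+1)B$ we then have
\[
|\log g_j-\log\gamma'|\le\frac\xi2+\frac{(\Lambda+1)r}{r_{j-1}}\le\xi.
\]
The function $f$ is $4$-Lipschitz. Hence there is $\tau=\tau(\xi,\sigma,C_d)\in(0,1/(\Lambda+1)]$ such that $r\le\tau f(x)$ implies $e^{-\xi}\le f^Q/f(x)^Q\le e^\xi$ on $\Lambda B$. In this case the second alternative in (i) holds with $\gamma=\gamma'f(x)^Q$. If $r>\tau f(x)$, then $f\le(\tau^{-1}+4\Lambda)r$ on $\Lambda B$, and so $\omega(\Lambda B)\le C\min\{1,r\}^Q$. Either $\Lambda B$ misses $2B_0$ and $\omega(\Lambda B)=0$, or \eqref{lower} gives $\min\{1,r\}^Q\le C\mu(B)$. This is the first alternative.

\emph{Proof of} (ii). The function $h=\max\{0,\log g_m\}$ is $\lambda^{-m}$-Lipschitz and bounded by $m$. It vanishes outside $\frac74B_0$, while $f=1$ on $\frac74B_0$. Thus $\int h\dd\omega\ge c_1m(1+G)$ by \eqref{entropy}. Fubini's theorem gives
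\[
\left|\int h\,S_\rho\omega\dd\mu-\int h\dd\omega\right|
\le\sum_ja_j\int|h_{B(y,2^j\rho)}-h(y)|\dd\omega(y)
\le\sum_ja_j\min\{m,\lambda^{-m}2^j\rho\}.
\]
Choose $\rho_m$ so that the last sum is at most $c_1m/2$ for $\rho=\rho_m$. With $p'=p/(p-1)$ we have $h^{p'}\le C(p)g_m$, and H\"older's inequality yields
\[
\tfrac12c_1m(1+G)\le\int h\,S_{\rho_m}\omega\dd\mu\le C(p,C_d)(1+G)\,\|S_{\rho_m}\omega\|_{L^p(2B_0)}.\qedhere
\]
\end{proof}

The third lemma combines a sequence of weights into one counterexample. For a positive weight on $X$, let $[w]_p$ be the least constant in \eqref{wrh}. It is nondecreasing in $p$.

\begin{lemma}\label{glue}
Let $x_*\in X$, and let $w_n\in\A_{\eta,\varepsilon}(X)$ be bounded weights with $w_n\ge1$ and $\sup_nMw_n(x_*)<\infty$. If $\sup_n[w_n]_p=\infty$ for every $p>1$, then $\A_{\eta,\varepsilon}(X)\not\subset WRH(X)$.
\end{lemma}
\begin{proof}
Note that $\sup_nw_n(B)<\infty$ for each ball $B$. We choose numbers $b_j$, indices $n_j$, and balls $B_j$ inductively. First take $0<b_j\le2^{-j}$ such that $b_j(w_n)_{\sigma B_i}\le2^{-j}$ for all $n$ and all $i<j$. With $H_j=2+\sum_{i<j}\sup_Xw_{n_i}$ and $p_j=1+1/j$, take $n_j$ and $B_j$ such that
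\[
b_j\left(\dashint_{B_j}w_{n_j}^{p_j}\dd\mu\right)^{1/p_j}\ge jH_j\,(w_{n_j})_{\sigma B_j}.
\]
The sum $w=\sum_jb_jw_{n_j}$ is locally integrable and belongs to $\A_{\eta,\varepsilon}(X)$. Moreover,
\[
w_{\sigma B_j}\le H_j-1+(w_{n_j})_{\sigma B_j}\le H_j(w_{n_j})_{\sigma B_j}.
\]
Hence $[w]_{p_j}\ge j$ for every $j$, and $[w]_p=\infty$ for every $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $x_*\in X$. In both parts we use the weights
\begin{equation}\label{wm}
w_m=1+K^{-1}S_{\rho_m}\omega,
\end{equation}
where $\omega$ comes from Lemma \ref{riesz} for a ball $B_0$ with $x_*\notin4B_0$, and $K\ge K_0$ does not depend on $m$. By \eqref{lower}, $\mu(B(y,t))\ge C^{-1}\min\{1,t\}^Q$ for $y\in2B_0$. Thus $w_m$ is bounded. Also $w_m\le C(C_d)$ outside $3B_0$, since only the terms $T_t\omega$ with $t>1$ contribute there. A ball that contains $x_*$ and meets $3B_0$ has measure at least $1/C(C_d)$. Hence $Mw_m(x_*)\le C(C_d)$. Finally, $(w_m)_{2\sigma B_0}\le2$, so Lemma \ref{riesz}(ii) shows that $[w_m]_p\to\infty$ as $m\to\infty$ for every $p>1$.

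(i) Choose $1<\sigma_1<\sigma$ and a $\sigma_1$-attainable $\eta_1<\eta$. Then choose $0<\xi\le1/4$ so that
\[
e^{4\xi}\eta_1\le\eta\qquad\text{and}\qquad\sigma_1(1+2\xi)\le\sigma-2\xi.
\]
Given $m$, take $B_0$ and $\nu$ as in Lemma \ref{theta}(iii). Here $\delta\le\delta_m$ is taken so small that $2^{m+1}\delta\le\mu(B)$ for all balls of radius at least $\rho_m$ centered in $2B_0$. By \eqref{lower}, this restriction on $\delta$ does not depend on $B_0$.

Let $0<t\le\xi$ and $\rad(B)\ge\rho_m$. In the second alternative of Lemma \ref{riesz}(i),
\[
\omega((1+t)B)\le e^{2\xi}\gamma\,\nu((1+2\xi)B)
\le e^{2\xi}\gamma\bigl(\eta_1\nu((\sigma-2\xi)B)+\delta\bigr)
\le\eta\,\omega((\sigma-t)B)+\mu(B).
\]
In the first alternative, $\omega((1+t)B)\le K_0\mu(B)$. So \eqref{robust} holds with $L=1/\xi$. Lemma \ref{smooth} with $\eta_0=\eta$ gives $w_m\in\A_{\eta,\varepsilon}(X)$, where $\varepsilon$ and $K$ are independent of $m$. Lemma \ref{glue} completes this part.

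(ii) Let $\sigma_1=\sigma$ and $\eta_1=\sigma^{-s}$. Take any ball $B_0$ with $x_*\notin4B_0$, and let $\nu$ be the normalized restriction of the $s$-uniform measure to $\Lambda B_0$. Then $\delta=0$, and Lemma \ref{riesz} applies for all $\xi$ and $m$. Both of its alternatives give
\begin{equation}\label{flat}
\omega(uB)\le e^{4\xi}\Bigl(\frac{u+\xi}{u'-\xi}\Bigr)^s\omega(u'B)+K_0\mu(B),\qquad u,u'\in[\tfrac12,\Lambda],
\end{equation}
for every ball $B$. If $u=1+t$ and $u'=\sigma-t$ with $0<t\le1/4$, the factor in \eqref{flat} is at most $(1+C_2t)(\eta_1+C_2\xi)$, where $C_2=C_2(s,\sigma)$. Thus \eqref{robust} holds with $\eta_1+C_2\xi$ in place of $\eta$ and with $L=\max\{C_2,4,3/(\sigma-1)\}$. For small $\xi$, Lemma \ref{smooth} with $\eta_0=\eta_1$ yields
\begin{equation}\label{almost}
w_m\in\A_{\eta_1+C_2\xi,\,\varepsilon}(X),\qquad\text{with $\varepsilon\le\eta_1/2$ independent of $\xi$ and $m$.}
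\end{equation}
It remains to remove the excess $C_2\xi$.

We first check that $w_m(2B)\le Dw_m(B)$ for all balls, with $D=D(s,C_d)$. For $t\le\rad(B)/2$, \eqref{move} and \eqref{flat} with $u=3$ and $u'=1/2$ give
\[
(T_t\omega)(2B)\le13^se\,(T_t\omega)(B)+K_0\mu(B).
\]
The remaining terms of $S_{\rho_m}\omega$ add up to a multiple of $S_{\rho'}\omega$ with $\rho'>\rad(B)/2$. By \eqref{harnack}, this function is comparable to a constant on $2B$. Since $K\ge K_0$, the doubling estimate follows. We may assume that $D\ge C_d$.

Next, let $w\ge1$ be any bounded weight that is doubling with constant $D$ and has $[w]_p\le H$. We claim that
\begin{equation}\label{slack}
F'\subset B,\quad\mu(F')\ge\tfrac\varepsilon2\mu(B)\quad\implies\quad w(F')\ge c_2w(\sigma B),
\end{equation}
with $c_2=c_2(p,H,D,\varepsilon,\sigma,C_d)>0$. By H\"older's inequality and doubling, there is $\varepsilon'>0$ such that subsets of $B$ of measure at most $\varepsilon'\mu(B)$ carry at most a third of $w(B)$. Therefore $w(E)\le\frac12w(B)$ implies $\mu(B)\le\mu(B\setminus E)/\varepsilon'$. This gives \eqref{bl} for the weight $1/w$ on the doubling space $(X,d,w\dd\mu)$. By Lemma \ref{halo}, $\mu(F')\le C(w(F')/w(B))^\alpha\mu(\sigma B)$, and \eqref{slack} follows.

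Now fix $n\ge2$, and let $c_2$ correspond to $p=1+1/n$ and $H=n$. Choose a small $\xi$ with $C_2\xi\le c_2$, and then $m$ with $[w_m]_p>n$. The weights $(w_m+t)/(1+t)$, $t\ge0$, are at least $1$. They satisfy \eqref{almost}, the doubling estimate, and the bound for the maximal function at $x_*$. Since $w_m$ is bounded, their constant $[\,\cdot\,]_p$ is continuous in $t$ and tends to $1$ as $t\to\infty$. So one of them, say $W_n$, has $[W_n]_p=n$.

The space has no isolated points, and hence $\mu$ has no atoms \cite[Theorem 1]{MS}. Given $F\subset B$ with $\mu(F)\le\frac\varepsilon2\mu(B)$, we can therefore choose $F'\subset B\setminus F$ with $\mu(F')=\frac\varepsilon2\mu(B)$. By \eqref{almost} and \eqref{slack},
\[
W_n(F)=W_n(F\cup F')-W_n(F')\le(\eta_1+C_2\xi-c_2)W_n(\sigma B)\le\eta_1W_n(\sigma B).
\]
Thus $W_n\in\A_{\eta_1,\varepsilon/2}(X)$ and $[W_n]_{1+1/n}=n$ for every $n\ge2$. Lemma \ref{glue} finishes the proof.
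\end{proof}

Theorems \ref{thm:char} and \ref{thm:sharp} leave a gap only when $\theta(\sigma)\le\eta\le\theta(\sigma-)$. We close by showing that, at a jump of $\theta$, the metric alone cannot decide what happens in this gap.

\begin{example}\label{ex:jump}
Let $\sigma=2$, and let $X=\{0,1,2\}^{\mathbb N}$, $k(x,y)$, and $d_0$ be as in Example \ref{ex:tree}. Divide $\mathbb N$ into consecutive blocks of lengths $\ell_j=\lceil\log_2(j+1)\rceil$. Let $Z$ be the closed set of sequences that have a nonzero letter in every block. Let $\mu_1$ and $\mu_2$ be the product measures with probabilities $(\frac13,\frac13,\frac13)$ and $(\frac12,\frac14,\frac14)$. Then
\[
\mu_1(Z)=\prod_j(1-3^{-\ell_j})>0,\qquad\mu_2(Z)=\prod_j(1-2^{-\ell_j})=0.
\]
With $h$ denoting the $d_0$-distance to $Z$, define
\[
d(x,y)=\begin{cases}d_0(x,y),&k(x,y)\text{ odd},\\
d_0(x,y)+\frac12\min\{h(x),h(y),d_0(x,y)\},&k(x,y)\text{ even}.\end{cases}
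\]
To check that $d(x,y)\le d(x,z)+d(z,y)$, we may assume that $d_0(x,z)\ge d_0(x,y)$. If this inequality is strict, then $d(x,z)\ge2d_0(x,y)\ge d(x,y)$. Otherwise $d(x,y)-d(x,z)\le\frac12|h(y)-h(z)|\le d(z,y)$. Thus $d$ is a metric with $d_0\le d\le\frac32d_0$, and both measures are doubling on $(X,d)$.

\emph{For $\mu_1$, the implication fails at $\eta=1/2$.} Let $Z_n$ consist of the points of $Z$ whose first $n$ letters are nonzero, and let
\[
v=\sum_{n\ge1}\frac{\chi_{Z_n}}{n(n+1)\mu_1(Z_n)}.
\]
Then $v(X)=1$, and $v\notin L^p(\mu_1)$ for $p>1$ because $\mu_1(Z_n)\le(2/3)^n$. Replacing a letter by a nonzero one maps $Z_n$ into itself, so each cylinder has at most half the $v$-mass of its parent. Balls for $d$ and $d_0$ have the same trace on $Z$. Hence $v(B)\le\frac12v(2B)$ if $\rad(B)\le1$. For larger balls $2B=X$. It follows that $3+v\in\A_{1/2,1/3}(X)\setminus WRH(X)$.

\emph{For $\mu_2$, the implication holds for every $\eta<1$.} Let $w\in\A_{\eta,\varepsilon}(\Omega)$, and let $P$ be a cylinder of odd length $k$ whose parent lies in $\Omega$. Pick $x\in P\setminus Z$. For $2^{-k}<r\le2^{1-k}$ we have $B(x,r)=P$, and the balls $B(x,2r)$ decrease to a subset of $P\cup Z$ as $r\downarrow2^{-k}$. As $\mu_2(Z)=0$, we get $w(E\cap P)\le\eta w(P)$ whenever $\mu_2(E\cap P)\le\varepsilon\mu_2(P)$. Consequently,
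\[
w(E\cap P)\le(1-\eta)^{-1}w(P\setminus E).
\]
Given a ball $B$ with $4B\Subset\Omega$, let $k$ be the least odd positive integer with $2^{-k}\le\rad(B)/2$. The cylinders of length $k$ that meet $B$ are disjoint, have measure comparable to $\mu_2(B)$, and have their parents in $4B$. Summing the last estimate over them gives \eqref{bl} for a small $\varepsilon_1$. By Lemma \ref{halo} and Theorem \ref{thm:char}, $w\in WRH(\Omega)$.
\end{example}

\end{document}
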